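\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\hs}{\mathfrak{h}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\p}{\partial}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\dx}{\,\mathrm{d}}
\newcommand{\Id}{\mathrm{Id}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Edge modes of non-dilute resonator chains\\ for dislocations of every size}
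\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A chain of pairs of high-contrast resonators in $\R^3$ acquires mid-gap frequencies when its two halves are pulled apart. Ammari, Davies and Hiltunen found two such frequencies in dilute chains and conjectured that they exist for every dislocation size $d>0$ and sweep the whole band gap. We prove this for the full long-range capacitance operator, without assuming diluteness or convexity. There are exactly two eigenvalues in the gap, they are strictly monotone in $d$, and they attain every point of the gap but one exactly once. For the Helmholtz problem with small contrast $\delta$, we obtain two corresponding resonances for every $d>0$, with an error that is uniform in $d$, and show that they are never real. They are the only mid-gap resonances up to $d$ of order $\delta^{-1/2}\log\log(1/\delta)$, and this order is sharp.
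\end{abstract}

\noindent\textbf{Mathematics Subject Classification (MSC2020):} 35J05, 35B34, 35P20, 47A10.

\section{Introduction}

An inclusion whose material parameters contrast strongly with the background resonates at wavelengths much larger than its size. A periodic chain of pairs of such resonators is a classical-wave version of the Su--Schrieffer--Heeger model \cite{ADHY}. It has a subwavelength band gap, and a defect can create \emph{mid-gap frequencies} inside this gap. Modes are better localized when their frequency is far from the bands, so one would like a defect that can place a frequency anywhere in the gap.

Ammari, Davies and Hiltunen \cite{ADH} proposed to do this with a dislocation: the chain is cut in the middle of a pair and the halves are separated by a distance $d$. Their main theorem concerns \emph{dilute} chains, in which the resonators are much smaller than their spacing, and a small contrast parameter $\delta$. It gives two mid-gap frequencies whenever $d$ exceeds the width of a resonator, with a common limit as $d\to\infty$. For dilute chains of strictly convex resonators they also treat the limit $d\to0$. They conjecture \cite[Section 3.5]{ADH} that the two frequencies exist for all $d\in(0,\infty)$ and therefore cover the band gap.

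Much more is known when the ambient space is one-dimensional. Dislocations of periodic potentials are studied in \cite{Korotyaev,HK,Drouot}. For mirror-symmetric media, interface modes can be found from the parity of the band-edge modes and the monotonicity of an impedance \cite{LZ,TZ,CL}; see \cite{QLXZ} for a closed waveguide near a Dirac point. Resonator chains on the line have tridiagonal capacitance matrices, and their interface modes are described in \cite{ABDHKL,dBH}. The corresponding question in three dimensions is raised in \cite{ABDHKL}. There the capacitance coefficients decay only like $1/(n\log^2n)$ \cite{ABQU}, and the chain radiates into the surrounding space. The resolvent convergence theorem of \cite{AMQ} applies to crystals that fill the whole plane, where neither difficulty occurs.

We first settle the conjecture for the capacitance operator, which governs the limit $\delta\to0$. The resonators may have any Lipschitz shape and any size, as long as the chain is mirror symmetric. We identify the band edges as two capacities in a slab (Theorem~\ref{thm:gap}). We then show that for every $d>0$ the gap contains exactly two eigenvalues. They move strictly monotonically from the two band edges to the unique edge eigenvalue of the half chain (Theorem~\ref{thm:limit}). If the cut is made between two pairs, the gap stays empty for every $d$.

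We then return to the Helmholtz problem with $\delta>0$. Because the chain is open, the band gap lies inside the continuous spectrum, and we define mid-gap frequencies as poles of the continued Green's function. Theorem~\ref{thm:main} gives two such poles for every $d>0$, uniformly close to the two eigenvalues. It also shows that two features of the picture in \cite{ADH} hold for these poles only in the limit $\delta\to0$. First, the poles are never real. Second, there are exactly two of them only up to $d$ of order $\delta^{-1/2}\log\log(1/\delta)$; after that, the space between the halves acts as a cavity with many resonances. At real frequencies the Green's function is described by the two eigenvalues for all $d$.

We keep the idea of fictitious sources from \cite{ADH}, but place the sources on the plane of the cut and not on the displaced resonators. All dislocations are then described by one operator and an explicit multiplier, which is monotone in $d$ at zero frequency. The other ingredients are adapted from known techniques: Dirichlet--Neumann bracketing \cite{RS}, splitting a space into two definite parts to find eigenvalues in a gap \cite{DES}, and the weak-coupling analysis of \cite{Simon76}. We do not use the results of \cite{ADH} in the proofs.

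\section{Preliminaries}

We scale the period to $1$ and write $x=(x_1,x')$, $\vv=(1,0,0)$ and $\N=\{0,1,\dots\}$. Let $D_1$ be a bounded, connected Lipschitz domain whose closure lies in $(0,\frac12)\times\R^2$. Let $D_2$ be its mirror image in the plane $x_1=\frac12$, and put $D=D_1\cup D_2$. A \emph{chain} is a union of translates of $D$ along $\vv$, of the kind specified in Section~\ref{sec:main}. All pairings $\langle\cdot,\cdot\rangle$ are bilinear, $^\top$ is the transpose, and $(a\otimes b)g=a\langle b,g\rangle$. The constants $c,C>0$ depend only on $D_1$, unless we say otherwise.

\subsection{Layer potentials and the capacitance operator}

We refer to \cite{McLean} for layer potentials on Lipschitz domains. Put $X=H^{-1/2}(\p D)$ and $X'=H^{1/2}(\p D)$. Let $\iota:\mathbb C^2\to X'$ send $q$ to the function that equals $q_j$ on $\p D_j$, so that $\iota^\top\varphi$ lists the total charges of $\varphi$. On a chain, densities and traces are square-summable sequences in $X$ and $X'$, and $\iota$ acts on each term.

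Let $S(\omega)$ be the single layer operator of the chain, with kernel
$$G^\omega(x-y)=\frac{e^{\iu\omega|x-y|}}{4\pi|x-y|}.$$
This sign is opposite to the one in \cite{ADH}. For $\Im\omega>0$ the operator is bounded. For $\omega=0$ it is unbounded, and we take the Friedrichs extension from finitely supported sequences. Its quadratic form is the Dirichlet energy of the potential. This form is coercive, as one sees by testing against functions supported near the resonators. The \emph{capacitance operator} is the bounded self-adjoint operator $\C=\iota^\top S(0)^{-1}\iota$. By Dirichlet's principle,
\begin{equation}\label{eq:cap}
\langle\bar q,\C q\rangle=\min\Big\{\int_{\R^3}|\nabla u|^2:\ u\in\dot H^1(\R^3),\ u=q_i\text{ on the $i$th resonator}\Big\}.
\end{equation}

For $0<\delta<1$ we use the variables $h$ and $\lambda$ given by
$$h^2=\frac{\delta}{(1-\delta)|D_1|},\qquad \omega=h\sqrt\lambda,$$
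and we put $\Lambda=|\log h|$. Let $\Nc$ be $\delta/(1-\delta)$ times the interior Neumann-to-Dirichlet map for $\Delta+\omega^2$. It is invertible for small $\omega\ne0$. Expanding in Neumann eigenfunctions gives
$$\Nc=-\lambda^{-1}\iota\iota^\top+h^2\Nc_1(\omega^2),$$
with $\Nc_1$ holomorphic near $0$. We set $A=S(\omega)+\Nc$. This definition also makes sense at $h=0$. In that case, for $\lambda\neq0$, the operator $A$ is invertible exactly when $\lambda\notin\sigma(\C)$, and
\begin{equation}\label{eq:wood}
A^{-1}=S^{-1}+S^{-1}\iota(\lambda-\C)^{-1}\iota^\top S^{-1}.
\end{equation}
The map $q\mapsto S^{-1}\iota q$ identifies $\ker(\C-\lambda)$ with $\ker A$.

\subsection{Plane waves and Floquet--Bloch theory}

Let $s=(t,\theta)\in(0,\infty)\times\mathbb S^1$ and $\hs=L^2(\mathrm dt\,\mathrm d\theta)$. For $\Re\omega>0$, $\Im\omega>0$ or $\omega=0$, define
$$k=t-\iu\omega,\qquad \rho=\sqrt t\sqrt{t-2\iu\omega},\qquad p_s(x)=\frac{e^{-k|x_1|}}{\sqrt8\,\pi}\big(\cos(\rho\,\theta\cdot x')+\sin(\rho\,\theta\cdot x')\big).$$
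Since $\rho^2=k^2+\omega^2$, we have $|\Im\rho|\le2|\omega|$ and $|\rho|\le t+2|\omega|$. So, for small $\omega$, both $p_s$ and $p_s(\cdot-\vv)$ are $O(e^{-ct})$ in $X'$, and both equal $1/(\sqrt8\pi)+O(t+|\omega|)$. Sommerfeld's identity \cite[\S13.47]{Watson} states that
\begin{equation}\label{eq:somm}
G^\omega\big(|x_1|+|y_1|+d,\,x'-y'\big)=\frac1{4\pi}\int_0^\infty e^{-k(|x_1|+|y_1|+d)}J_0(\rho|x'-y'|)\dx t=\int e^{-kd}p_s(x)p_s(y)\dx s .
\end{equation}
It is classical for $\omega\in\iu[0,\infty)$ and extends by analyticity.

The Floquet transform is $\hat\varphi(\alpha)=\sum_n\varphi_ne^{-\iu\alpha n}$. For the periodic chain it turns $S(\omega)$ into multiplication by an operator $\hat S:X\to X'$. Summing \eqref{eq:somm} shows that the kernel of $\hat S$ is
\begin{equation}\label{eq:symbol}
G^\omega(x-y)+\frac1{4\pi}\sum_\pm\int_0^\infty\frac{e^{\mp k(x_1-y_1)}J_0(\rho|x'-y'|)}{e^{k\pm\iu\alpha}-1}\dx t.
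\end{equation}
This is holomorphic in $(\alpha,\omega)$ as long as $\alpha$ avoids the \emph{cuts} $\pm(\omega+\iu[0,\infty))+2\pi\Z$. We put $\hat A=\hat S+\Nc$. For $\omega=0$ and real $\alpha\notin2\pi\Z$, the operator $\hat S$ is uniformly coercive and $\C^\alpha=\iota^\top\hat S^{-1}\iota$ is the quasiperiodic capacitance matrix. Its form is given by \eqref{eq:cap}, with $\alpha$-quasiperiodic $u$ and integration over one period. We denote its eigenvalues by $\lambda_1^\alpha\le\lambda_2^\alpha$.

Finally, for a Hilbert--Schmidt operator $K$, the regularized determinant $\det_2(\Id-K)$ vanishes exactly when $\Id-K$ is not invertible. It is holomorphic in $K$, and in particular continuous in the Hilbert--Schmidt norm \cite[Chapter 9]{SimonTI}.

\section{Infinite dislocated system}\label{sec:main}

Section~\ref{sec:periodic} determines the band gap, and Section~\ref{sec:fict} reduces the dislocated problem to an equation on the plane of the cut. We analyse this equation for small dislocations in Section~\ref{sec:small}, for all dislocations with $h=0$ in Section~\ref{sec:limit}, and for very large dislocations in Section~\ref{sec:large}. The results are combined in Section~\ref{sec:thm}.

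Let $\D_\infty=\bigcup_{n\in\N}(D+n\vv)$ be the half chain. For $0\le d<\infty$, let $\D_d$ be the union of $\D_\infty+\frac d2\vv$ and its mirror image in $x_1=0$. Then $\D_0$ is periodic and $\D_d$ is the dislocated chain. Waves satisfy
\begin{equation}\label{eq:helm}
\Delta u+\omega^2u=0\ \text{ in }\R^3\setminus\p\D_d,\qquad u|_+=u|_-\ \text{ and }\ \delta\,\p_\nu u|_+=\p_\nu u|_-\ \text{ on }\p\D_d,
\end{equation}
where $|_+$ and $|_-$ are the limits from outside and inside. This is the eigenvalue equation of the self-adjoint operator $H_d=-\sigma_\delta^{-1}\nabla\cdot\sigma_\delta\nabla$ on $L^2(\sigma_\delta\,\mathrm dx)$, where $\sigma_\delta=\delta^{-1}$ in $\D_d$ and $\sigma_\delta=1$ elsewhere.

For $\Im\omega>0$ and a boundary source $\psi$, let $u\in H^1(\R^3)$ solve $\int\sigma_\delta(\nabla u\cdot\nabla v-\omega^2uv)=\langle\psi,v\rangle$ for all $v\in H^1(\R^3)$. The \emph{Green's function} is the map $\G_d\psi=u|_{\p\D_d}$. If $u$ is written as the single layer potential of $\varphi$, the equation becomes $\varphi+\Nc^{-1}u|_{\p\D_d}=\psi$, or $A_d\varphi=\Nc\psi$. Hence $A_d$ is invertible and
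\begin{equation}\label{eq:green}
\G_d=\Nc-\Nc A_d^{-1}\Nc.
\end{equation}
All these operators preserve parity in $x_1$. We write $S_d^\pm,A_d^\pm,\C_d^\pm,\G_d^\pm$ for their even and odd parts, which act on sequences indexed by $n\in\N$. For $d=\infty$ both signs denote the operator of the half chain.

\subsection{Periodic system}\label{sec:periodic}

\subsubsection{Band gap opening}

Minimize $\int|\nabla u|^2$ over the slab $(0,\frac12)\times\R^2$, subject to $u=1$ on $D_1$. Let $\lambda_{\rm D}$ be the minimum if $u=0$ on $x_1=0$ and $u$ is free on $x_1=\frac12$. Let $\lambda_{\rm N}$ be the minimum if the two conditions are interchanged. We call the chain \emph{non-trivial} if $\lambda_{\rm N}<\lambda_{\rm D}$ and \emph{trivial} if $\lambda_{\rm N}>\lambda_{\rm D}$, and we set $\varsigma=1$ and $\varsigma=-1$ in these two cases. In the setting of \cite{ADH}, the case is determined by the spacing alone.

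\begin{lem}\label{lem:sym}
Suppose that $D_1$ is symmetric about a plane $x_1=\mathrm{const}$, and let $l$ be the distance between the symmetry planes of $D_1$ and $D_2$. The chain is non-trivial if $l>\frac12$ and trivial if $l<\frac12$.
\end{lem}
\begin{proof}
Let $\mathrm{cap}(y,z)$ be the minimum when the zero plane is at distance $y$ from the symmetry plane and the free plane is at distance $z$. Extending a minimizer by zero shows that $\mathrm{cap}$ decreases in $y$, and restricting it shows that $\mathrm{cap}$ increases in $z$. Both statements are strict. Indeed, a minimizer is harmonic and non-constant in the unbounded component of the complement of $\overline{D_1}$, so it is not constant on any open subset of that component. Finally, $\lambda_{\rm D}=\mathrm{cap}(\frac{1-l}2,\frac l2)$ and $\lambda_{\rm N}=\mathrm{cap}(\frac l2,\frac{1-l}2)$.
\end{proof}

From now on we assume only that $\lambda_{\rm N}\ne\lambda_{\rm D}$. Let $\lambda_1^\diamond<\lambda_2^\diamond$ be these two numbers in increasing order, let $w_1,w_2$ be the corresponding minimizers, and put $\I=(\lambda_1^\diamond,\lambda_2^\diamond)$. Extend $w_1$ and $w_2$ to $\R^3$ by odd reflections in their zero planes and even reflections in their free planes. The extensions are antiperiodic, and $w_j$ has parity $\epsilon_j=\varsigma(-1)^{j-1}$ about $x_1=0$.

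We call the zero planes of $w_1$ \emph{walls}, and the slab between two consecutive walls a \emph{dimer cell}. In a dimer cell $w_1$ is even and $w_2$ is odd. The plane $x_1=0$ bisects a dimer cell in the non-trivial case and is a wall in the trivial case. By unique continuation, neither $\p_1w_1$ nor $w_2$ vanishes identically on a wall.

Let $u$ have finite energy in a dimer cell and agree with $w_2$ on its two resonators. Splitting $u$ into its even and odd parts shows that $w_2$ minimizes the energy among such functions. Thus, with norms taken over the cell,
\begin{equation}\label{eq:pyth}
\|\nabla u\|^2=2\lambda_2^\diamond+\|\nabla(u-w_2)\|^2.
\end{equation}

\begin{thm}\label{thm:gap}
For all real $\alpha\notin2\pi\Z$,
$$\lambda_1^\alpha\le\lambda_1^\diamond-c|1+e^{\iu\alpha}|^2,\qquad \lambda_2^\alpha\ge\lambda_2^\diamond+c|1+e^{\iu\alpha}|^2.$$
Moreover $\lambda_j^\pi=\lambda_j^\diamond$, with Bloch mode $w_j$. In particular, $\I$ is a gap in the spectrum of $\C_0$.
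\end{thm}
\begin{proof}
The function $w_j$ is harmonic outside the resonators, and its flux into each resonator is $\lambda_j^\diamond$ times its value there. This proves the statement at $\alpha=\pi$.

For the inequalities we take a dimer cell as the period. Choose a real test function $\chi$, supported in a small ball centred on the right wall, whose wall integral $b=\int\chi\,\p_1w_1$ is not zero. Let $\chi^\alpha$ be its $\alpha$-quasiperiodic extension. The restriction of $w_1$ to the cell vanishes on the walls, so $w_1+z\chi^\alpha$ is a trial function for $\C^\alpha$ with values $(1,1)$ on the resonators. Its energy is
$$2\lambda_1^\diamond+2b\Re\big(z(1+e^{-\iu\alpha})\big)+|z|^2\|\nabla\chi\|^2.$$
Minimizing over $z\in\mathbb C$ gives the first inequality.

Next let $u$ be $\alpha$-quasiperiodic and equal to $w_2$ on the two resonators. The trace of $u-w_2$ on the right wall, minus $e^{\iu\alpha}$ times its trace on the left wall, is $-(1+e^{\iu\alpha})$ times the trace of $w_2$ on the right wall. Since $u-w_2$ vanishes on the resonators, the Poincar\'e and trace inequalities on a bounded part of the cell give $\|\nabla(u-w_2)\|\ge c|1+e^{\iu\alpha}|$. The second inequality now follows from \eqref{eq:pyth}.
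\end{proof}

\subsubsection{Singularities of $\hat A^{-1}$}

Put $e_\alpha(x)=e^{\iu\alpha x_1}$ and, with principal logarithms,
$$\Theta=-\frac1{4\pi}\big(\log(-\iu(\omega-\alpha))+\log(-\iu(\omega+\alpha))\big).$$

\begin{lem}\label{lem:symbol}
There are $r,h_0>0$, a complex neighbourhood $U$ of $\overline\I$, and real numbers $\lambda_j^\diamond(h)$ that tend to $\lambda_j^\diamond(0)=\lambda_j^\diamond$, such that the following hold for $0\le h\le h_0$ and $\lambda\in U$. Write $\I_h=(\lambda_1^\diamond(h),\lambda_2^\diamond(h))$ and $U_h=U\setminus(\R\setminus\I_h)$.
\begin{enumerate}
\item[(i)] If $\alpha$ is complex, $|\alpha|\le r$ and $\alpha$ is off the cuts, then $\hat A$ is invertible and
$$\|\hat A^{-1}\|\le C,\qquad \|\hat A^{-1}e_\alpha\|\le C|\Theta|^{-1},\qquad \langle e_{-\alpha},\hat A^{-1}e_\alpha\rangle=\Theta^{-1}+O(|\Theta|^{-2}).$$
\item[(ii)] If $\alpha$ is real, $r\le|\alpha|\le\pi$ and $\lambda\in U_h$, then $\hat A$ is invertible. Near $(\alpha,\lambda)=(\pi,\lambda_j^\diamond)$,
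$$\hat A^{-1}=\frac{P_j(\alpha,h)}{\lambda-\lambda_j^\diamond(h)-(-1)^j\beta^2}+\text{a holomorphic function}.$$
Here $P_j$ is holomorphic, and $\beta=\beta(\alpha,h)$ is a holomorphic local coordinate that vanishes at $\alpha=\pi$ and is real and increasing for real $\alpha$. All terms depend holomorphically on $h$. Moreover, $P_j(\pi,h)=\psi_j\otimes\psi_j$, where $\psi_j$ is real and its antiperiodic extension has parity $\epsilon_j$. For $h=0$ we have $\iota^\top\psi_j\ne0$.
\end{enumerate}
\end{lem}

The proof is in Appendix~\ref{app:symbol}. Put $\omega_j^\diamond=h\lambda_j^\diamond(h)^{1/2}$. By the lemma, the periodic Helmholtz problem has no Bloch modes for $\omega_1^\diamond<\omega<\omega_2^\diamond$ and real $\alpha\neq\pm\omega$, and it has one at each endpoint. This interval is the band gap of \cite{ADH}, now obtained without diluteness. We shrink $U$ so that $|\arg\omega|\le\pi/8$, and fix $\eta>0$ so that, for small $h$, the rectangle
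$$Q_h=\{\lambda:\ \Re\lambda\in\I_h,\ |\Im\lambda|<\eta\}$$
lies in a fixed compact subset of $U$.

\subsection{Fictitious sources on the plane of the cut}\label{sec:fict}

Define $E:\ell^2(\N;X)\to\hs$ by $(E\varphi)(s)=\sum_{n\in\N}e^{-kn}\langle\varphi_n,p_s\rangle$. By Hilbert's inequality it is bounded if $\Im\omega>0$ or $\omega=0$. Formula \eqref{eq:somm} describes the interaction of the two halves, and gives
\begin{equation}\label{eq:fict}
A_d^\pm=A_\infty\pm E^\top e^{-kd}E=A_0^\pm\mp E^\top m_dE,\qquad m_d=1-e^{-kd},
\end{equation}
with $m_\infty=1$. So the dislocated chain is equivalent to the periodic chain with sources on $x_1=0$. Put
$$W=(A_0^\pm)^{-1}E^\top,\qquad K_\pm=\pm E(A_0^\pm)^{-1}E^\top,\qquad \Delta_\pm=\det\nolimits_2(\Id-K_\pm m_d),$$
and let $W_n:\hs\to X$ be the components of $W$. Then $A_d^\pm$ is invertible exactly when $\Id-K_\pm m_d$ is, and
\begin{equation}\label{eq:res}
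(A_d^\pm)^{-1}_{nn'}=(A_0^\pm)^{-1}_{nn'}\pm W_nTW_{n'}^\top,\qquad T=m_d(\Id-K_\pm m_d)^{-1}.
\end{equation}
These formulas hold for $\Im\lambda>0$ if $h>0$, and for all $\lambda\in U_0$ if $h=0$. The next result, proved in Appendix~\ref{app:K}, continues them across the band gap.

\begin{prop}\label{prop:K}
For $0\le h\le h_0$, the operators $K_\pm$, $W_n$ and $(A_0^\pm)^{-1}_{nn'}$ extend holomorphically to $\lambda\in U_h$, and the first two are Hilbert--Schmidt. As $h\to0$ they converge, locally uniformly on $U_0$, to their values at $h=0$. Norms of $K_\pm$, $W_n$ and $R$ are Hilbert--Schmidt norms.
\begin{enumerate}
\item[(i)] Near the $j$th band edge, write $\kappa^2=(-1)^{j-1}(\lambda-\lambda_j^\diamond(h))$ with $\Re\kappa>0$. There is $\kappa_0>0$ such that
$$K_\pm=\varsigma\kappa^{-1}a\otimes a+R(\kappa,h)\qquad\text{for }|\kappa|\le\kappa_0.$$
Here $R$ is holomorphic on the whole disc $|\kappa|\le\kappa_0$, the function $a$ is independent of $\kappa$, and $|a(s)|\le Ce^{-ct}$. Both converge as $h\to0$, and $R$ does so uniformly in $\kappa$. If the sign $\pm$ differs from $\epsilon_j$ then $a=0$. If it equals $\epsilon_j$ and $h=0$, then $a$ is real and non-zero.
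\item[(ii)] If $d\ge1/h$, then $\|Re^{-td}\|\le C/\Lambda$, and $\|K_\pm e^{-td}\|=O(1/\Lambda)$ locally uniformly on $U_0$.
\item[(iii)] If $h>0$ and $W_ng=0$ for all $n\in\N$, then $K_\pm g=0$.
\end{enumerate}
\end{prop}

By \eqref{eq:green}, \eqref{eq:res} and the analytic Fredholm theorem, the blocks $(\G_d^\pm)_{nn'}$ continue meromorphically from $\Im\lambda>0$ to $Q_h$. We say that $\omega=h\sqrt\lambda$, with $\lambda\in Q_h$, is an even or odd \emph{mid-gap resonance} if $\lambda$ is a pole of some block of $\G_d^+$ or $\G_d^-$, respectively.

\begin{prop}\label{prop:poles}
For $h>0$ and $d\in[0,\infty]$, the mid-gap resonances of parity $\pm$ correspond exactly to the zeros of $\Delta_\pm$ in $Q_h$. At such a zero, the highest order of a pole of the blocks equals the order of the pole of $T$.
\end{prop}
\begin{proof}
Write $K=K_\pm$. Since $(\Id-Km_d)^{-1}=\Id+KT$, the poles of $T$ are the zeros of $\Delta_\pm$. Let $T_*$ be the leading Laurent coefficient at one of them. The identity $T=m_d+m_dKT$ gives $T_*=m_dKT_*$, so $K$ is injective on the range of $T_*$. By Proposition~\ref{prop:K}(iii), no non-zero vector in this range is annihilated by all the $W_n$. Thus $W_{n'}T_*\ne0$ for some $n'$. As $T_*$ is symmetric, $T_*W_{n'}^\top\ne0$, and so $W_nT_*W_{n'}^\top\ne0$ for some $n$. The claim follows from \eqref{eq:green} and \eqref{eq:res}, because $\Nc$ is invertible.
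\end{proof}

\begin{prop}\label{prop:notreal}
For $0<h\le h_0$ and $d\in[0,\infty]$, every mid-gap resonance satisfies $\Im\omega<0$, and \eqref{eq:helm} has no non-zero solution in $H^1(\R^3)$ with $\omega_1^\diamond<\omega<\omega_2^\diamond$.
\end{prop}

We prove this in Appendix~\ref{app:notreal}.

\subsection{Dislocated system for small dislocation}\label{sec:small}

Let $\gamma_j=\int t\,a(s)^2\dx s>0$, where $a$ is taken at the $j$th edge, with sign $\epsilon_j$ and $h=0$.

\begin{prop}\label{prop:small}
Let $h\ge0$ and $d>0$ be small enough, and consider the points of $U_h$ near the $j$th edge with $|\kappa|<\kappa_0$. In the trivial case neither $\Delta_+$ nor $\Delta_-$ vanishes there. In the non-trivial case only $\Delta_{\epsilon_j}$ does, at exactly one point. This point lies in $Q_h$ and satisfies
$$\kappa=d\big(\gamma_j+O(d)+o(1)\big),$$
where the last term tends to $0$ with $h$ and is absent for $h=0$.
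\end{prop}
\begin{proof}
As $(h,d)\to(0,0)$, the multiplier $m_d$ stays bounded and tends to zero pointwise. Hence $\|Rm_d\|\to0$ uniformly in $\kappa$, and $\Id-Rm_d$ is invertible. This settles the case $a=0$. Otherwise, $\Id-K_\pm m_d$ fails to be invertible exactly when
$$\kappa=\varsigma\big\langle m_da,(\Id-Rm_d)^{-1}a\big\rangle=\varsigma\langle m_da,a\rangle+O(\|m_da\|^2)=\varsigma d\big(\gamma_j+O(d)+o(1)\big).$$
Here we used the exponential decay of $a$, and the errors are uniform in $\kappa$. By Rouch\'e's theorem there is exactly one solution in the disc. If $\varsigma=1$ it has $|\arg\kappa|<\pi/4$ and gives a point of $Q_h$. If $\varsigma=-1$ it has $\Re\kappa<0$ and gives no point of $U_h$.
\end{proof}

\subsection{Arbitrary dislocation in the high-contrast limit}\label{sec:limit}

In this section $h=0$, so that $k=t$ and $E$ is real. For a measurable function $\mu:(0,\infty)\to[-1,1]$ of $t$, define
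$$S[\mu]=S_\infty+E^\top\mu E,\qquad \C[\mu]=\iota^\top S[\mu]^{-1}\iota.$$
The operator $S[\mu]\ge S[-1]=S_0^-$ is coercive, and $\C[\mu]$ decreases as $\mu$ increases. We have $\C_d^\pm=\C[\pm e^{-td}]$. The forms of the extreme operators $\C[1]$ and $\C[-1]$ are the minimal energies in the half-space $x_1>0$, with $u$ free or zero on $x_1=0$, respectively. The whole family can therefore be bracketed at once.

\begin{lem}\label{lem:bracket}
In the trivial case, $\C[\mu]$ has no spectrum in $\I$. In the non-trivial case there is a smooth function $F_\mu:\I\to\R$ with $F_\mu'\le-1$ whose zeros form the spectrum of $\C[\mu]$ in $\I$, and any zero is a simple eigenvalue. If $\mu<\mu'$ almost everywhere, then $F_\mu\ge F_{\mu'}$ and the two functions have no common zero.
\end{lem}
\begin{proof}
We work with real sequences. Let $V_1$ consist of those that take equal values on the two resonators of each dimer cell contained in $x_1\ge0$. Let $V_2$ consist of those that take opposite values. In the non-trivial case the first resonator $D_1$ belongs to no such cell, and we require the elements of $V_1$ and $V_2$ to vanish on it.

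For $q\in V_1$, put a multiple of $w_1$ in each cell. This gives a trial function that vanishes on $x_1=0$. For $q\in V_2$, apply \eqref{eq:pyth} in each cell. We obtain
\begin{align*}
\langle q,\C[\mu]q\rangle&\le\langle q,\C[-1]q\rangle\le\lambda_1^\diamond\|q\|^2&&\text{for }q\in V_1,\\
\langle q,\C[\mu]q\rangle&\ge\langle q,\C[1]q\rangle\ge\lambda_2^\diamond\|q\|^2&&\text{for }q\in V_2.
\end{align*}
Hence, for $\lambda\in\I$ and $q_j\in V_j$,
$$\big\langle q_2-q_1,(\C[\mu]-\lambda)(q_1+q_2)\big\rangle\ge\operatorname{dist}(\lambda,\p\I)\,\|q_1+q_2\|^2.$$
The compression of $\C[\mu]-\lambda$ to $V=V_1\oplus V_2$ is self-adjoint, so this shows that it is invertible. In the trivial case $V$ is the whole space and we are done.

In the non-trivial case $V^\perp$ is spanned by the indicator $q_0$ of the first resonator. Let $q$ be the unique critical point of $\langle q,(\C[\mu]-\lambda)q\rangle$ on $q_0+V$, and let $F_\mu(\lambda)$ be the critical value. This is the Schur complement. So $\C[\mu]-\lambda$ is invertible unless $F_\mu(\lambda)=0$, and in that case its kernel is spanned by $q$. Differentiating the critical value in $\lambda$, and along the segment $\mu_\tau=\mu+\tau(\mu'-\mu)$, gives
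$$F_\mu'=-\|q\|^2\le-1,\qquad \p_\tau F_{\mu_\tau}=-\int(\mu'-\mu)\,|E\varphi|^2\dx s\le0,\qquad \varphi=S[\mu_\tau]^{-1}\iota q.$$
A common zero $\lambda$ of $F_\mu$ and $F_{\mu'}$ would be a zero along the whole segment, which forces $E\varphi=0$. Then $S[1]\varphi=\iota q$, and $q$ would be an eigenvector of $\C[1]=\C_0^+$ with eigenvalue $\lambda$. This contradicts Theorem~\ref{thm:gap}.
\end{proof}

For $\lambda\in\I$ and $d\in(0,\infty]$, consider the compact self-adjoint operators $B_\pm=m_d^{1/2}K_\pm m_d^{1/2}$. The computation in \eqref{eq:fict} shows that, for $b\ge\frac12$ and with equal multiplicities,
\begin{equation}\label{eq:BS}
b\text{ is an eigenvalue of }B_\pm\quad\Longleftrightarrow\quad\lambda\text{ is an eigenvalue of }\C[\pm(1-m_d/b)].
\end{equation}
Different values of $b$ give strictly ordered multipliers with values in $[-1,1]$. By Lemma~\ref{lem:bracket}, the number of eigenvalues of $B_\pm$ in $[\frac12,\infty)$, counted with multiplicity, is therefore
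\begin{equation}\label{eq:count}
\text{at most one in the non-trivial case, and zero in the trivial case.}
\end{equation}

\begin{thm}\label{thm:limit}
In the trivial case, $\C_d$ has no spectrum in $\I$ for any $d\in[0,\infty]$. In the non-trivial case the following hold.
\begin{enumerate}
\item[(i)] The spectrum of $\C_\infty$ in $\I$ consists of one simple eigenvalue $\lambda_\infty$.
\item[(ii)] For every $d\in(0,\infty)$, the spectrum of $\C_d$ in $\I$ consists of two simple eigenvalues $\lambda_1(d)<\lambda_2(d)$. The first has an even eigenvector and the second an odd one.
\item[(iii)] The map $\lambda_1$ is an increasing homeomorphism from $(0,\infty)$ onto $(\lambda_1^\diamond,\lambda_\infty)$, and $\lambda_2$ is a decreasing homeomorphism from $(0,\infty)$ onto $(\lambda_\infty,\lambda_2^\diamond)$.
\item[(iv)] As $d\to0$, we have $|\lambda_j(d)-\lambda_j^\diamond|=\gamma_j^2d^2+O(d^3)$.
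\end{enumerate}
\end{thm}
\begin{proof}
Lemma~\ref{lem:bracket} covers the trivial case, and shows that $\C_d^\pm$ has at most one eigenvalue in $\I$ in the non-trivial case.

To prove existence, fix $d\in(0,\infty]$. By Proposition~\ref{prop:K}(i), $B_+$ has an eigenvalue $b>1$ at some $\lambda'$ close to $\lambda_1^\diamond$. By \eqref{eq:BS}, $F_{1-m_d/b}(\lambda')=0$. Since $1-m_d/b>\pm e^{-td}$, Lemma~\ref{lem:bracket} gives $F_{\pm e^{-td}}(\lambda')>0$ for both signs. In the same way $B_-$ has an eigenvalue $b>1$ at some $\lambda''$ close to $\lambda_2^\diamond$, and this gives $F_{\pm e^{-td}}(\lambda'')<0$. So each of these two functions has a zero.

The zero of $F_\mu$ decreases strictly as $\mu$ increases. This proves (i), (ii) and the strict monotonicity in (iii). The operator $K_\pm m_d$ is continuous in $d\in(0,\infty]$ in the Hilbert--Schmidt norm. By Hurwitz's theorem, $\lambda_j$ is continuous and tends to $\lambda_\infty$ as $d\to\infty$. Finally, Proposition~\ref{prop:small} gives (iv), and with it the limits as $d\to0$.
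\end{proof}

In particular, every point of $\I\setminus\{\lambda_\infty\}$ is an eigenvalue for exactly one dislocation. We set $\lambda_j(0)=\lambda_j^\diamond$ and $\lambda_j(\infty)=\lambda_\infty$.

To pass to $h>0$ we must exclude zeros of $\Delta_\pm$ that enter through a band edge. In the notation of Proposition~\ref{prop:K}(i), put $\mathcal M=\Id-Rm_d$ if the sign differs from $\epsilon_j$, and otherwise
$$\mathcal M=\begin{pmatrix}\Id-Rm_d&a\\ \varsigma(m_da)^\top&\kappa\end{pmatrix}\quad\text{on }\hs\oplus\mathbb C.$$
For $\kappa\ne0$, the operator $\mathcal M$ is invertible exactly when $\Id-K_\pm m_d$ is.

\begin{lem}\label{lem:edge}
Let $h=0$ and $d\in(0,\infty]$. In the non-trivial case, $\lambda_j(d)$ is a simple zero of $\Delta_{\epsilon_j}$. In both cases $\mathcal M$ is invertible at $\kappa=0$, for both edges and both signs.
\end{lem}
\begin{proof}
We have $\p_\lambda K_\pm=\mp\lambda^{-2}W^\top\iota\iota^\top W$, so $B_+$ decreases and $B_-$ increases with $\lambda$. If $B_\pm y=y\ne0$, then $\varphi=Wm_d^{1/2}y$ is a non-zero element of $\ker A_d^\pm$, and therefore $\iota^\top\varphi\ne0$. Thus the largest eigenvalue of $B_\pm$ crosses $1$ with non-zero speed, and the zero is simple.

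The operator $\mathcal M$ is a compact perturbation of the identity, so it suffices to prove injectivity. First let the sign differ from $\epsilon_j$. Then $B_\pm$ extends continuously to the edge, and we claim that its spectrum there lies below $1$. In the trivial case this follows from \eqref{eq:count}. In the non-trivial case we are considering $B_+$ at $\lambda_2^\diamond$ or $B_-$ at $\lambda_1^\diamond$, and it follows from the monotonicity and the crossing just established.

Now let the sign be $\epsilon_j$, and let $(g,z)$ be a non-zero real element of the kernel. Put $y=m_d^{1/2}g$, $w=m_d^{1/2}a$ and $\tilde R=m_d^{1/2}Rm_d^{1/2}$. Then $y\ne0$, $w\neq0$, $y\perp w$ and $\langle y,\tilde R(0)y\rangle=\|y\|^2$. For $\kappa>0$ we have $B_\pm=\varsigma\kappa^{-1}w\otimes w+\tilde R(\kappa)$. So $\langle y,B_\pm y\rangle\to\|y\|^2$ as $\kappa\downarrow0$, which contradicts \eqref{eq:count} in the trivial case. In the non-trivial case the form of $B_\pm$ is at least $\frac34$ on the unit vectors in the span of $y$ and $w$, for small $\kappa$. This again contradicts \eqref{eq:count}.
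\end{proof}

\subsection{Dislocation much larger than the wavelength}\label{sec:large}

When $\Im\omega<0$, the factor $e^{\iu\omega d}$ in $m_d$ grows exponentially with $d$. It eventually produces new resonances, in the same way as for two distant point scatterers \cite[Chapter II.1]{AGHH}. In the trivial case, $\{\lambda_\infty\}$ is to be read below as the empty set.

\begin{prop}\label{prop:large}
For every compact set $J\subset\I\setminus\{\lambda_\infty\}$ there is $M>0$ with the following property. If $0<h\le1/M$, $M\log\Lambda\le hd<\infty$ and $\lambda_0\in J$, then there is a mid-gap resonance of each parity with
$$\Big|\omega-h\sqrt{\lambda_0}+\iu\,\frac{\log(hd\Lambda)}d\Big|\le\frac Md.$$
\end{prop}

The proof is in Appendix~\ref{app:large}.

\subsection{Theorem on mid-gap frequencies}\label{sec:thm}

We can now describe the Helmholtz problem. By Lemma~\ref{lem:sym}, the first hypothesis below holds for every chain of \cite{ADH} with $l>\frac12$, whether dilute or not.

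\begin{thm}\label{thm:main}
Assume that the chain is non-trivial and that $\delta$ is small enough, and put $d_\delta=\delta^{-1/2}\log\log(1/\delta)$.
\begin{enumerate}
\item[(i)] For every $d\in(0,\infty)$ there are an even mid-gap resonance $\omega_1(d)$ and an odd one $\omega_2(d)$ such that, uniformly in $d$ as $\delta\to0$,
$$\omega_j(d)=\sqrt{\frac{\delta\lambda_j(d)}{|D_1|}}+o(\sqrt\delta).$$
\item[(ii)] For $0<d\le c\,d_\delta$ there are no other mid-gap resonances. In this range $\omega_j$ is continuous, and $\omega_j(d)=\omega_j^\diamond+O(\sqrt\delta\,d^2)$ as $d\to0$. The half chain has exactly one mid-gap resonance, and it equals $\sqrt{\delta\lambda_\infty/|D_1|}+o(\sqrt\delta)$.
\item[(iii)] For $Cd_\delta\le d<\infty$ there are at least $c\sqrt\delta\,d$ mid-gap resonances.
\item[(iv)] Every mid-gap resonance has negative imaginary part.
\item[(v)] Fix $n,n'\in\N$ and $\varepsilon>0$. As $\delta\to0$,
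$$(\G_d^\pm)_{nn'}-\iota\big((\C_d^\pm-\lambda)^{-1}\big)_{nn'}\iota^\top\to0,$$
uniformly over all $d\in(0,\infty]$ and all real $\lambda\in\I$ at distance at least $\varepsilon$ from $\sigma(\C_d^\pm)\cup\p\I$.
\end{enumerate}
For a trivial chain there are no mid-gap resonances when $d\le c\,d_\delta$ or $d=\infty$, and (iii)--(v) still hold.
\end{thm}

\begin{proof}
Note that $d_\delta$ is comparable to $h^{-1}\log\Lambda$. Part (iv) is Proposition~\ref{prop:notreal}. Part (iii) follows from Proposition~\ref{prop:large}: let $J$ be an interval, and take values of $h\sqrt{\lambda_0}$ spaced $3M/d$ apart. For the other parts it suffices to verify the conclusions far along any sequence with $h\to0$ and $d\to d_*\in[0,\infty]$. We are free to pass to subsequences.

We first claim that, on any set of $\lambda$ where
\begin{equation}\label{eq:adm}
d=\infty\quad\text{or}\quad|e^{\iu\omega d}|\le\Lambda^{1/2},
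\end{equation}
the operators $K_\pm m_d$ and $\mathcal M$ converge to their values at $(h,d)=(0,d_*)$. The convergence is locally uniform on $U_0$ and uniform for $|\kappa|\le\kappa_0$, respectively. If $d\le1/h$ or $d=\infty$, then $m_d$ is bounded and converges pointwise, so the claim follows from Proposition~\ref{prop:K}. If $1/h\le d<\infty$, then $d_*=\infty$. In this case the norms of $K_\pm e^{-kd}$, $Re^{-kd}$ and $e^{-kd}a$ are $O(\Lambda^{-1/2})$, by Proposition~\ref{prop:K}(i) and (ii). This proves the claim.

\emph{Proof of (ii).} For a small enough constant $c$, condition \eqref{eq:adm} holds on all of $U$. Suppose that $d_*>0$. By Lemma~\ref{lem:edge} and the convergence of $\mathcal M$, there are no zeros of $\Delta_\pm$ in discs of a fixed radius about the band edges. The rest of $Q_h$ lies in a fixed compact subset of $U_0$. At $h=0$, the only zero of $\Delta_{\epsilon_j}$ in $U_0$ is $\lambda_j(d_*)$, and it is simple. By Hurwitz's theorem, $\Delta_{\epsilon_j}$ has exactly one zero in $Q_h$, and this zero tends to $\lambda_j(d_*)$.

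If $d_*=0$, then $\Delta_\pm\to1$ locally uniformly on $U_0$, and Proposition~\ref{prop:small} gives the same conclusion. That proposition also gives the behaviour as $d\to0$. Continuity in $d$ follows from Hurwitz's theorem and uniqueness. In the trivial case the same argument shows that there are no zeros.

\emph{Proof of (i).} If $d_*<\infty$, or if $d\le c\,d_\delta$, this has just been shown. So let $d_*=\infty$, which implies $\lambda_j(d)\to\lambda_\infty$. If $hd/\log\Lambda$ stays bounded, then \eqref{eq:adm} holds on a small fixed disc about $\lambda_\infty$, and Hurwitz's theorem gives zeros of $\Delta_\pm$ that tend to $\lambda_\infty$. If $hd/\log\Lambda\to\infty$, then Proposition~\ref{prop:large} gives zeros that tend to any prescribed $\lambda_0\in\I\setminus\{\lambda_\infty\}$. Since $\lambda_0$ can be arbitrarily close to $\lambda_\infty$, the distance from $\lambda_j(d)$ to the zeros of $\Delta_{\epsilon_j}$ tends to $0$ in this case too.

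\emph{Proof of (v).} For real $\lambda$, condition \eqref{eq:adm} holds for all $d$, and $|m_d|\le2$. We may assume that $\lambda$ converges. Its limit is in $\I$ and outside $\sigma(\C_{d_*}^\pm)$, since $\lambda_j$ is continuous on $[0,\infty]$. All terms of \eqref{eq:res} then converge in norm to their values at $(0,d_*)$; for $W_nm_d$ this uses that $W_n$ is Hilbert--Schmidt. The same is true with $h$ replaced by $0$ along the sequence. Finally, \eqref{eq:wood} shows that at $h=0$ the right-hand side of \eqref{eq:green} equals $\iota(\C_d-\lambda)^{-1}\iota^\top$.
\end{proof}

\begin{corollary}
For a non-trivial chain and $0<d\le c\,d_\delta$, the real parts of $\omega_1(d)$ and $\omega_2(d)$ cover the band gap $(\omega_1^\diamond,\omega_2^\diamond)$, except possibly for an interval whose relative length tends to $0$ with $\delta$.
\end{corollary}
\begin{proof}
The real part of $\omega_j$ is continuous and tends to $\omega_j^\diamond$ as $d\to0$. At $d=c\,d_\delta$ it equals $h\sqrt{\lambda_\infty}+o(h)$, and the gap has length comparable to $h$.
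\end{proof}

\begin{rmk}
In \cite{ADH} the mid-gap frequencies are stated to be real. Part (iv) shows that, as poles of the Green's function, they are real only to leading order. For $d\ge Cd_\delta$, the resonances in (i) belong to the large family in (iii), and we do not claim that they form continuous branches. In that range it is (v) that singles out the two edge modes.
\end{rmk}

\section{Concluding remarks}

For the capacitance operator, the conjecture of \cite{ADH} holds in full. It needs neither diluteness nor convexity, and the number of eigenvalues is exact. At finite contrast the two eigenvalues become resonances, and the range of $d$ in which they are the only ones is determined up to a constant factor. We have not computed the size of their imaginary parts, nor this constant. Mirror symmetry is used both for the band edges and for the eigenvalue count, and our arguments do not apply to chains without it.

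\appendix

\section{Proof of Lemma \ref{lem:symbol}}\label{app:symbol}

Put $\tilde S=\hat S+h^2\Nc_1$ and, wherever $\tilde S$ is invertible, $\tilde\C=\iota^\top\tilde S^{-1}\iota$. Formula \eqref{eq:wood} holds for $\hat A$, with $\tilde S$ and $\tilde\C$ in place of $S$ and $\C$.

\emph{Proof of (i).} The two integrands in \eqref{eq:symbol} have simple poles at $k=\mp\iu\alpha$, both with residue $e^{\iu\alpha(x_1-y_1)}J_0(\sqrt{\omega^2-\alpha^2}\,|x'-y'|)$. Subtract the polar parts for $0<t<1$ and integrate them explicitly. This shows that the kernel of $\hat S$ is $\Theta$ times this residue, plus a term that is holomorphic near $(\alpha,\omega)=(0,0)$. As $(\alpha,h)\to(0,0)$ off the cuts, $|\Theta|\to\infty$ and $(\omega^2-\alpha^2)\Theta\to0$. Hence
$$\tilde S=\Theta\,e_\alpha\otimes e_{-\alpha}+S_1,$$
where $S_1$ converges in norm to a limit $S_*$, uniformly in $\lambda$.

If $\langle1,\varphi\rangle=0$, then $\langle e_{-\alpha},\varphi\rangle=O(\alpha)$. Letting $\alpha\to0$ through real values with $h=0$, we see that $S_*$ is coercive on such densities. Therefore the limit of
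$$\begin{pmatrix}S_1&e_\alpha\\ e_{-\alpha}^\top&-\Theta^{-1}\end{pmatrix}$$
is invertible, and the inverse of this matrix converges. The first row of the inverse is $(\tilde S^{-1},\ \Theta\tilde S^{-1}e_\alpha)$. So $\tilde S^{-1}$ converges, and $\tilde S^{-1}e_\alpha=O(|\Theta|^{-1})$. A logarithmic Schur reduction of this type is used at zero frequency in \cite{ABQU}.

The limit of $\tilde\C$ is $\lim_{\alpha\to0}\C^\alpha$, whose eigenvalues lie outside $\overline\I$ by Theorem~\ref{thm:gap}. For small $r$, $h_0$ and $U$, formula \eqref{eq:wood} now gives the first two estimates. For the third, put $\varphi=\hat A^{-1}e_\alpha$. Then
$$\big(1-\Theta\langle e_{-\alpha},\varphi\rangle\big)e_\alpha=(S_1-\lambda^{-1}\iota\iota^\top)\varphi=O(|\Theta|^{-1}).$$

\emph{Proof of (ii).} Near the real set $r\le|\alpha|\le\pi$, and for small $h$, the operator $\tilde S$ is invertible and holomorphic in $(\alpha,\lambda,h)$. For real arguments it is Hermitian, because the Fourier transform of $\Im G^\omega$ is supported on the sphere of radius $\omega<r$. By Theorem~\ref{thm:gap} and compactness, after shrinking $U$ and $h_0$, the function $\det(\lambda-\tilde\C)$ can vanish only near the two points $(\pm\pi,\lambda_j^\diamond)$, where we identify $\pi$ with $-\pi$.

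There it has a simple zero $\lambda=\lambda_j(\alpha,h)$, which is holomorphic and is real for real arguments. It is even in $\alpha-\pi$, since $\hat A(-\alpha)=\hat A(\alpha)^\top$. By Theorem~\ref{thm:gap}, $(-1)^j\p_\alpha^2\lambda_j(\pi,0)>0$. So we can write $\lambda_j(\alpha,h)=\lambda_j^\diamond(h)+(-1)^j\beta^2$, with $\beta$ as stated. For real $\alpha$ this value is real and lies outside $\I_h$.

By \eqref{eq:wood}, the pole of $\hat A^{-1}$ is simple and its residue $P_j$ has rank one. At $\alpha=\pi$ the residue is real and symmetric, and it commutes with the reflection. For $h=0$ it is $\psi_j\otimes\psi_j$ with $\psi_j=\hat S^{-1}\iota q$, where $q$ is a real unit eigenvector of $\C^\pi$. Thus $\psi_j$ is a multiple of the density of $w_j$, and $\iota^\top\psi_j=\lambda_j^\diamond q\neq0$. The sign of $P_j(\pi,h)$ and the parity of $\psi_j$ persist for small $h$ by continuity. \qed

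\section{Proof of Proposition \ref{prop:K}}\label{app:K}

The even or odd extension of the sequence $(e^{-kn}p_s)_{n\in\N}$ has Floquet transform
$$\hat p_s(\alpha)=\frac{p_s}{1-e^{-k-\iu\alpha}}\pm\frac{e^{\iu\alpha}p_s(\cdot-\vv)}{1-e^{-k+\iu\alpha}}.$$
So, for $\Im\lambda>0$ or $h=0$, the kernel of $K_\pm$ and the operators $W_n$ are
\begin{align}
K_\pm(s,s')&=\pm\frac1{4\pi}\int_\Gamma\big\langle\hat p_s(-\alpha),\hat A^{-1}\hat p_{s'}(\alpha)\big\rangle\dx\alpha,\label{eq:K}\\
W_ng&=\frac1{2\pi}\int_\Gamma e^{\iu\alpha n}f_g(\alpha)\dx\alpha,\qquad f_g=\hat A^{-1}\int\hat p_s\,g(s)\dx s,\label{eq:W}
\end{align}
with $\Gamma=[-\pi,\pi]$. The blocks of $(A_0^\pm)^{-1}$ are similar integrals of $\hat A^{-1}$ against exponentials.

We replace the segment $[-r,r]$ of $\Gamma$ by the diameter $\Gamma_0=e^{-\iu\pi/4}[-r,r]$, joined to $\pm r$ by short arcs of the circle $|\alpha|=r$. By Lemma~\ref{lem:symbol}(i) and Cauchy's theorem, this does not change the integrals. For $h=0$ we use here that the integrands are bounded near $\alpha=0$ for fixed $t,t'>0$. For small $h>0$, the new contour avoids the cuts for all $\lambda\in U$. We use it to define the continuation to $U_h$.

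For $\alpha\in\Gamma_0$, the numbers $t$, $-\iu\omega$ and $\pm\iu\alpha$ lie in a sector of opening at most $7\pi/8$. Hence $|k\pm\iu\alpha|\ge c(t+y)$, where $y=|\alpha|+h$. It follows that, for $t\le1$,
\begin{equation}\label{eq:phat}
\hat p_s(\alpha)=\frac1{\sqrt8\,\pi}\Big(\frac1{k+\iu\alpha}\pm\frac1{k-\iu\alpha}\Big)e_\alpha+O(1).
\end{equation}
For $t\ge1$, and on $\Gamma\setminus\Gamma_0$, we have $\|\hat p_s\|\le Ce^{-ct}$. Since $|\Theta|\ge c|\log y|$, Lemma~\ref{lem:symbol}(i) gives, on $\Gamma_0$,
\begin{equation}\label{eq:bounds}
\|\hat p_s\|\le\frac{Ce^{-ct}}{t+y},\qquad \|\hat A^{-1}\hat p_s\|\le Ce^{-ct}\Big(1+\frac1{(t+y)|\log y|}\Big).
\end{equation}
By the first bound and Hilbert's inequality, $\hat p_s$ is the kernel of an operator from $L^2(\Gamma;X)$ to $\hs$ that is bounded uniformly in $h$. By the second bound, the part of $g\mapsto f_g$ that comes from $|\alpha|<\varepsilon$ has squared Hilbert--Schmidt norm at most
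$$C\int_h^{h+\varepsilon}\frac{\mathrm dy}{y\log^2y}\le\frac C{|\log(h+\varepsilon)|}.$$
On the rest of $\Gamma$ the integrands are holomorphic in $\lambda$, are $O(e^{-c(t+t')})$, and converge as $h\to0$, locally uniformly on $U_0$. Letting $\varepsilon\to0$ proves the first assertions of the proposition.

\emph{Proof of (i).} Only the polar term of Lemma~\ref{lem:symbol}(ii) can be singular at $\kappa=0$. In the variable $\beta$, its contribution to \eqref{eq:K} from a fixed neighbourhood of $\pi$ is
$$\pm(-1)^{j-1}\int_{-\beta_0}^{\beta_0}\frac{\Phi(\beta,\kappa^2)}{\kappa^2+\beta^2}\dx\beta,$$
where $\Phi$ is holomorphic and has a kernel that is $O(e^{-c(t+t')})$. Moving the contour to the upper semicircle shows that the integral equals $\pi\Phi(\iu\kappa,\kappa^2)/\kappa$ plus a holomorphic function of $\kappa$. Here $\pi\Phi(0,0)=a\otimes a$, where $a$ is a positive multiple of
$$\langle\hat p_s(\pi),\psi_j\rangle=\frac{(1\pm\epsilon_j)\langle p_s,\psi_j\rangle}{1+e^{-k}},$$
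evaluated at $\omega=\omega_j^\diamond$. This vanishes unless the sign is $\epsilon_j$, and in that case $\pm(-1)^{j-1}=\varsigma$.

Suppose that the sign is $\epsilon_j$, that $h=0$ and that $a=0$. By \eqref{eq:somm}, the single layer potential of $\psi_j$ on $\p D$ vanishes for $x_1<0$, and hence in the unbounded component of $\R^3\setminus\overline D$. Computing its flux around $D_1$ and around $D_2$ gives $\iota^\top\psi_j=0$, a contradiction.

\emph{Proof of (ii).} We have $\int_0^\infty e^{-2td}\dx t\le h$. Kernels that are $O(e^{-c(t+t')})$ therefore contribute $O(\sqrt h)$. By \eqref{eq:bounds}, for every $s$,
\begin{equation}\label{eq:column}
\|\hat A^{-1}\hat p_s\|_{L^2(\Gamma_0;X)}^2\le C\int_h^{h+r}\frac{\mathrm dy}{y^2\log^2y}\le\frac C{h\Lambda^2}.
\end{equation}
So the contribution of $\Gamma_0$ is $O(1/\Lambda)$.

\emph{Proof of (iii).} By parity, the integrals \eqref{eq:W} vanish for all $n\in\Z$. The Cauchy integral of $f_g$ over the Jordan curve $e^{\iu\Gamma}$ then vanishes near $0$ and near $\infty$, and hence on both sides of the curve. Its jump $f_g$ is therefore zero, and \eqref{eq:K} gives $K_\pm g=0$. \qed

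\section{Proof of Proposition \ref{prop:notreal}}\label{app:notreal}

There are no poles with $\Im\omega>0$. Let $\omega$ be real and in the band gap. By the spectral theorem, $-\iu\varepsilon(H_d-\omega^2-\iu\varepsilon)^{-1}$ converges strongly to the eigenprojection as $\varepsilon\downarrow0$, as a map from $H^{-1}$ to $H^1$. An eigenfunction $u\in H^1(\R^3)$ satisfies
\begin{equation}\label{eq:dist}
(-\Delta-\omega^2)u=\varphi\,\mathrm d\sigma,\qquad \varphi=-\Nc^{-1}u|_{\p\D_d}\in\ell^2(X),
\end{equation}
where $\mathrm d\sigma$ is the surface measure. In particular its trace is not zero. So $\omega$ is a resonance exactly when $\omega^2$ is an eigenvalue. In that case the pole is simple, and the residue of $\G_d^\pm$, applied to a suitable finitely supported source, is the trace of an eigenfunction $u\ne0$. By \eqref{eq:green}, \eqref{eq:res} and Proposition~\ref{prop:poles}, its density on the right half is $\varphi_n=W_ng$ for some $g\in\hs$. We show that $u=0$, which is a contradiction.

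Let $\Omega$ be the strip $|\Im\alpha|<\varepsilon$ with the cuts removed. It is connected and symmetric about $0$. By Lemma~\ref{lem:symbol}, for small $\varepsilon$ the function $f_g$ is holomorphic and periodic on $\Omega$, and the contour in \eqref{eq:W} can be moved into $\Omega$. For $\Im\xi<-\varepsilon$ we then have
$$F(\xi):=\sum_{n\in\N}\varphi_ne^{-\iu\xi n}=\frac1{2\pi}\int_\Gamma\frac{f_g(\alpha)}{1-e^{\iu(\alpha-\xi)}}\dx\alpha.$$
Pushing $\Gamma$ towards the upper boundary of $\Omega$ continues $F$ holomorphically to the half-plane $\Im\xi<\varepsilon$, with only the cuts $\omega+\iu[0,\varepsilon)+2\pi\Z$ removed. Since $\varphi\in\ell^2$, the values of $F$ on the real axis are the Floquet transform of $(\varphi_n)_{n\in\N}$.

Let $\Psi(\xi)$ be the Fourier transform in $x_1$ of $\varphi\,\mathrm d\sigma$. It is a distribution on $\R^2$ supported in a fixed disc $|x'|\le r_0$. On a test function $\chi$, the right half contributes $e^{-\iu\xi d/2}\langle F(\xi),e^{-\iu\xi x_1}\chi\rangle$, and the left half contributes $\pm$ the same expression with $-\xi$. (For the half chain there is only the first term, without the factor $e^{-\iu\xi d/2}$.) So $\Psi$ is holomorphic on $\Omega$. For $|x'|>r_0$, define
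$$Z(\xi,x')=\Big\langle\Psi(\xi),\frac1{2\pi}K_0\big(\nu|x'-\cdot|\big)\Big\rangle,\qquad \nu=\sqrt{-\iu(\omega-\xi)}\sqrt{-\iu(\omega+\xi)},$$
where $K_0$ is the modified Bessel function. This is also holomorphic in $\xi\in\Omega$.

For almost every real $\xi$, the Fourier transform $\tilde u(\xi,\cdot)$ of $u$ in $x_1$ lies in $L^2(\R^2)$ and, by \eqref{eq:dist}, solves $(-\Delta_{x'}+\xi^2-\omega^2)\tilde u=\Psi(\xi)$. If $|\xi|<\omega$, Rellich's lemma shows that $\tilde u$ vanishes for $|x'|>r_0$. Having compact support, it is the convolution of $\Psi(\xi)$ with any fundamental solution. Thus $Z(\xi,x')=0$ for these $\xi$, and by analyticity $Z\equiv0$. If $|\xi|>\omega$, then $\nu>0$ and $\tilde u=Z$ for $|x'|>r_0$, by uniqueness in $L^2$.

Hence $u=0$ outside a cylinder. By unique continuation, $u$ vanishes in the unbounded component of the exterior. The transmission conditions then give zero Cauchy data for each resonator and for any cavity inside it. So $u=0$. \qed

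\section{Proof of Proposition \ref{prop:large}}\label{app:large}

If the statement fails for every $M$, it fails along a sequence with $h\to0$, $hd/\log\Lambda\to\infty$ and $\lambda_0\to\lambda_*\in J$. So it suffices to find, far along any such sequence, a resonance at distance $O(1/d)$ from the stated point. Choose $\omega'\in(2\pi/d)\Z$ nearest to $h\sqrt{\lambda_0}$, and write
$$\omega=\omega'+\frac{\zeta-\iu\log(hd\Lambda)}d,$$
with $\zeta$ in a compact set. Then $\lambda\to\lambda_*$ and $e^{\iu\omega d}=hd\Lambda e^{\iu\zeta}$.

Write $K=K_\pm$. As $\lambda_*\notin\sigma(\C_\infty)$, the operator $\Id-K$ has a uniformly bounded inverse. Put $\tilde K=K+K(\Id-K)^{-1}K$, so that
$$\Id-Km_d=(\Id-K)(\Id+\tilde Ke^{-kd}).$$
We symmetrize the last factor and rescale unitarily by $t=\tau/d$. This shows that $\Delta_\pm=0$ exactly when $\Id+Y$ is not invertible, where $Y$ has kernel
$$Y=e^{\iu\zeta}\,h\Lambda\,\tilde K(s,s')\,e^{-(\tau+\tau')/2}.$$
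For fixed $\tau$ we have $t/h\to0$, and so $k/h\to k_*=-\iu\sqrt{\lambda_*}$.

By \eqref{eq:column} and the symmetry of $K$, the kernel of $K(\Id-K)^{-1}K$ is $O(1/(h\Lambda^2))$ uniformly in $s,s'$. By \eqref{eq:K} and \eqref{eq:bounds}, $h\Lambda K(s,s')$ is uniformly bounded. To find its limit, insert \eqref{eq:phat} and the last estimate of Lemma~\ref{lem:symbol}(i) into \eqref{eq:K}. The remainder in \eqref{eq:phat} and the contour $\Gamma\setminus\Gamma_0$ contribute $O(h\Lambda^2)$ to $h\Lambda K$, and the range $|\alpha|>\sqrt h$ contributes $O(\sqrt h\,\Lambda)$.

In the remaining range we put $\alpha=hz$. There $\Lambda/\Theta$ is bounded and tends to $2\pi$ for each $z$. Dominated convergence gives
$$h\Lambda K(s,s')\to\pm\frac1{16\pi^2}\int_{e^{-\iu\pi/4}\R}\Big(\frac1{k_*-\iu z}\pm\frac1{k_*+\iu z}\Big)\Big(\frac1{k_*+\iu z}\pm\frac1{k_*-\iu z}\Big)\dx z=\pm\frac1{8\pi k_*}.$$
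Indeed, the two squared terms integrate to zero, and the other two give $2\pi/k_*$.

So $Y$ converges in the Hilbert--Schmidt norm, locally uniformly in $\zeta$, to a rank-one operator with eigenvalue $\pm e^{\iu\zeta}/(4k_*)$. This eigenvalue equals $-1$ for some $\zeta$. By Hurwitz's theorem, $\det_2(\Id+Y)$ has a zero near that value of $\zeta$, and Proposition~\ref{prop:poles} gives the resonance. \qed

\begin{thebibliography}{99}\small
\bibitem{AGHH} S.~Albeverio, F.~Gesztesy, R.~H{\o}egh-Krohn and H.~Holden. \emph{Solvable Models in Quantum Mechanics}. Springer, 1988.
\bibitem{ABDHKL} H.~Ammari, S.~Barandun, B.~Davies, E.~O.~Hiltunen, T.~Kosche and P.~Liu. Exponentially localised interface eigenmodes in finite chains of resonators. arXiv:2312.09667.
\bibitem{ABQU} H.~Ammari, S.~Barandun, J.~Qiu and A.~Uhlmann. Long-range interactions and Anderson localisation for one-dimensional high-contrast resonator chain. arXiv:2607.04971.
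\bibitem{ADH} H.~Ammari, B.~Davies and E.~O.~Hiltunen. Robust edge modes in dislocated systems of subwavelength resonators. arXiv:2001.10455.
\bibitem{ADHY} H.~Ammari, B.~Davies, E.~O.~Hiltunen and S.~Yu. Topologically protected edge modes in one-dimensional chains of subwavelength resonators. \emph{J. Math. Pures Appl.}, 144:17--49, 2020.
\bibitem{AMQ} H.~Ammari, B.~Miao and J.~Qiu. Resolvent convergence and patch approximation for subwavelength guided modes in non-periodic systems of high-contrast resonators. arXiv:2605.30951.
\bibitem{CL} A.~Coutant and B.~Lombard. Surface impedance and topologically protected interface modes in one-dimensional phononic crystals. arXiv:2307.11402.
\bibitem{dBH} Y.~de~Bruijn and E.~O.~Hiltunen. Topologically protected interface modes in multi-band damped lattice models. arXiv:2604.20818.
\bibitem{DES} J.~Dolbeault, M.~J.~Esteban and E.~S\'er\'e. On the eigenvalues of operators with gaps. Application to Dirac operators. \emph{J. Funct. Anal.}, 174:208--226, 2000.
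\bibitem{Drouot} A.~Drouot. The bulk-edge correspondence for continuous dislocated systems. arXiv:1810.10603.
\bibitem{HK} R.~Hempel and M.~Kohlmann. A variational approach to dislocation problems for periodic Schr\"odinger operators. \emph{J. Math. Anal. Appl.}, 381:166--178, 2011.
\bibitem{Korotyaev} E.~Korotyaev. Lattice dislocations in a 1-dimensional model. \emph{Comm. Math. Phys.}, 213:471--489, 2000.
\bibitem{LZ} J.~Lin and H.~Zhang. Mathematical theory for topological photonic materials in one dimension. arXiv:2101.05966.
\bibitem{McLean} W.~McLean. \emph{Strongly Elliptic Systems and Boundary Integral Equations}. Cambridge University Press, 2000.
\bibitem{QLXZ} J.~Qiu, J.~Lin, P.~Xie and H.~Zhang. Mathematical theory for the interface mode in a waveguide bifurcated from a Dirac point. arXiv:2304.10843.
\bibitem{RS} M.~Reed and B.~Simon. \emph{Methods of Modern Mathematical Physics IV: Analysis of Operators}. Academic Press, 1978.
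\bibitem{Simon76} B.~Simon. The bound state of weakly coupled Schr\"odinger operators in one and two dimensions. \emph{Ann. Physics}, 97:279--288, 1976.
\bibitem{SimonTI} B.~Simon. \emph{Trace Ideals and Their Applications}, second edition. American Mathematical Society, 2005.
\bibitem{TZ} G.~C.~Thiang and H.~Zhang. Bulk-interface correspondences for one dimensional topological materials with inversion symmetry. arXiv:2209.03111.
\bibitem{Watson} G.~N.~Watson. \emph{A Treatise on the Theory of Bessel Functions}, second edition. Cambridge University Press, 1944.
\end{thebibliography}

\end{document}
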